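\documentclass[prd,aps,twocolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lra}{\leftrightarrow}

\begin{document}

\title{The reactor angle from the tau mass in the minimal
$\mu\lra\tau$ see-saw model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The minimal see-saw model in which $\mu\lra\tau$ symmetry is broken only by
$m_\tau\neq m_\mu$ predicts $\theta_{13}\lesssim10^{-3}$ at one loop, and
radiative breaking of this kind is regarded as unable to account for the
measured angle. We show that the same model, with no new field or coupling,
can reproduce the oscillation data. At two loops the tau Yukawa coupling
rescales the contribution of each right handed neutrino by a factor that
depends on its mass. This term survives a cancellation between two such
contributions, whereas the one loop term does not. We compute it, solve for
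the couplings in closed form, and find that the light mass matrix obeys a
single complex sum rule. For any lightest neutrino mass, suitable Majorana
phases satisfy the sum rule throughout the present $3\sigma$ ranges in the
normal hierarchy, and for $|\cos\delta|\le2/3$ in the inverted one. Two right
handed neutrinos suffice. The price is a fine cancellation, which we show to
be unavoidable for small Yukawa couplings. It is two parts in $10^8$ in our
explicit example.
\end{abstract}

\maketitle

\section{Introduction}

Oscillation experiments have now measured three lepton mixing angles and two
squared mass differences. With diagonal charged lepton masses, the Majorana
mass matrix of the light neutrinos is $M=U\,{\rm diag}(m_1,m_2,m_3)\,U^T$.
Here $U=\Phi VK$, the diagonal matrix $\Phi$ holds three unobservable phases,
$K$ holds the two Majorana phases, and
\[
V=\begin{pmatrix}
c_{12}c_{13}&s_{12}c_{13}&z^*\\
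-s_{12}c_{23}-c_{12}s_{23}z&c_{12}c_{23}-s_{12}s_{23}z&s_{23}c_{13}\\
s_{12}s_{23}-c_{12}c_{23}z&-c_{12}s_{23}-s_{12}c_{23}z&c_{23}c_{13}
\end{pmatrix},
\]
with $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$ and
$z=s_{13}e^{i\delta}$. The $3\sigma$ intervals of the global
fit~\cite{nufit} lie inside the ranges
\begin{gather}
0.27\le s_{12}^2\le0.35,\qquad 0.020\le s_{13}^2\le0.025,\nonumber\\
0.40\le s_{23}^2\le0.60,\qquad
30\le|\Delta m^2_{3\ell}|/\Delta m^2_{21}\le38,
\label{box}
\end{gather}
where $\Delta m^2_{3\ell}$ is the largest splitting and
$\Delta m^2_{21}\ge6.9\times10^{-5}$~eV$^2$.

A $\nu_\mu\lra\nu_\tau$ exchange symmetry of $M$ would give $\theta_{13}=0$
and $\theta_{23}=\pi/4$~\cite{mt}. G\'omez-Izquierdo and
P\'erez-Lorenzana~\cite{gp} imposed it on the whole Lagrangian of the see-saw
model~\cite{seesaw}, except for the muon and tau Yukawa couplings. Working at
one loop and with conserved CP, they found deviations of at most about
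$10^{-3}$ in both angles. They concluded that an observable $\theta_{13}$
would require physics beyond this model.

Later work agrees with that conclusion. Renormalization group analyses with
CP phases~\cite{grimus,dighe} give tiny effects in the standard model, and
Refs.~\cite{zhao,review} find the observed angle out of reach even with
supersymmetry. The see-saw formula can amplify a small breaking that is put by
hand into the Dirac masses~\cite{gupta}. See-saw thresholds can also produce a
large $\theta_{13}$~\cite{thresholds}, because they change the relative weights
of the heavy neutrinos. When each heavy neutrino couples symmetrically,
however, a change of weights leaves the symmetry intact.

Our purpose is to show that the model of Ref.~\cite{gp} is nevertheless
viable. The one loop breaking multiplies the total mass matrix, so it is small
because neutrino masses are small. At two loops there is a breaking term that
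multiplies the separate heavy neutrino contributions, and these can be much
larger than their sum. We compute this term and find all the mass matrices it
can produce, with arbitrary CP phases.

It is known that see-saw cancellations not protected by lepton number are
sensitive to loops~\cite{cancel}, and that two loop diagrams can alter the
texture or rank of $M$~\cite{twoloop}. We also take the two loop anomalous
dimensions from the literature~\cite{ilz,yukawa}. To our knowledge, the flavor
dependent threshold term that follows from their difference, and its
consequences for $\mu\lra\tau$ symmetry, have not been discussed before.

\section{The minimal $\mu\lra\tau$ model}

The lepton couplings are
\be
-{\cal L}=h_\ell\bar L_\ell H\ell_R+y_{\ell i}\bar L_\ell\tilde HN_i
+\tfrac12M_i\bar N_i^cN_i+{\rm h.c.}
\ee
They are $\overline{\rm MS}$ parameters at a scale $\Lambda$ above all the
$M_i$. Apart from $h_\tau\neq h_\mu$, they are invariant under the exchange of
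$L_\mu$, $\mu_R$, $N_\mu$ with $L_\tau$, $\tau_R$, $N_\tau$. The singlets $N_e$
and $N_\mu+N_\tau$ are even under the exchange and combine into two mass
eigenstates $N_{1,2}$. The odd singlet $N_\mu-N_\tau$ is the third eigenstate,
$N_3$. The most general Yukawa columns are then
\be
y_{1,2}=(a_{1,2},\,b_{1,2},\,b_{1,2})^T,\qquad y_3=(0,\,b_3,\,-b_3)^T,
\label{cols}
\ee
with arbitrary complex $a_i$ and $b_i$. We take the $M_i$ to be nondegenerate
and well above $v=174$~GeV, with $M_1<M_2$.

We work to second order in the $y_{\ell i}$, and return to higher orders at
the end of the next section. At this order the $N_i$ contribute
independently. All remaining interactions conserve each lepton flavor. Hence,
to all orders in the standard model couplings,
\be
M_{\ell\ell'}=\sum_i\frac{v^2}{M_i}\,y_{\ell i}\,y_{\ell'i}\,
f_{\ell\ell'}(M_i),
\label{master}
\ee
where an overall sign has been absorbed in the fields. The function $f$ is the
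same for the three singlets and equals one at tree level.

Besides the flavor basis we use the basis $(e,+,-)$, with
$\nu_\pm=(\nu_\mu\pm\nu_\tau)/\sqrt2$. The two entries that break the symmetry
are
\be
M_{e-}=\frac{M_{e\mu}-M_{e\tau}}{\sqrt2},\qquad
M_{+-}=\frac{M_{\mu\mu}-M_{\tau\tau}}{2}.
\ee

\section{Soft breaking at two loops}

At one loop the flavor dependent part of $f$ is independent of $M_i$. Indeed,
if $N_i$ lies inside the loop, the boson that spans it is neutral, and no
charged lepton appears on the fermion line. If the boson is charged, $N_i$
lies outside the loop and supplies only the factor $1/M_i$. The one loop
breaking therefore factors out of the sum in Eq.~(\ref{master}). This is the
effect studied in Ref.~\cite{gp}.

To go further, we run $y_i$ from $\Lambda$ to $M_i$, match onto the
coefficient $C$ of the Weinberg operator, and run $C$ to the weak scale. Let
$x_\ell=h_\ell^2/16\pi^2$. Let $g_1$ and $g_2$ be the hypercharge and $SU(2)$
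couplings, $g_Z^2=g_1^2+g_2^2$, and let $T$ be the usual trace of squared
Yukawa couplings. Dropping relative corrections of order $y^2$, the two loop
Yukawa equation is~\cite{yukawa}
\begin{align}
\frac{d\ln y_{\ell i}}{d\ln\mu}={}&\gamma_y-\frac32x_\ell
+\frac{11}{4}x_\ell^2\nonumber\\
&+\frac{x_\ell}{16\pi^2}
\Big(-\frac{81}{16}g_1^2+\frac9{16}g_2^2+\frac54T\Big).
\label{rgy}
\end{align}
Equations (20) and (21) of Ref.~\cite{ilz} give
\begin{align}
\frac{d\ln C_{\ell\ell'}}{d\ln\mu}={}&\gamma_C-\frac32(x_\ell+x_{\ell'})
+\frac{19}4(x_\ell^2+x_{\ell'}^2)+2x_\ell x_{\ell'}\nonumber\\
&+\frac{x_\ell+x_{\ell'}}{16\pi^2}
\Big(-\frac{57}{16}g_1^2+\frac{33}{16}g_2^2+\frac54T\Big).
\label{rgc}
\end{align}
Here $\gamma_y$ and $\gamma_C$ are flavor blind.

The hypercharge term in Eq.~(\ref{rgy}) can be checked against the quark
sector. Its coefficient is a quadratic polynomial in the doublet hypercharge
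$Y$. The gluon term for quarks, $-12C_Fg_3^2$, fixes the leading coefficient.
The up and down quark values, $-43/48$ at $Y=1/6$ and $-79/48$ at $Y=-1/6$,
fix the rest. The result is $-12Y^2+9Y/4-15/16$, which equals $-81/16$ at
$Y=-1/2$.

At $\mu=M_i$ one has $C_{\ell\ell'}=Z_{\ell\ell'}y_{\ell i}y_{\ell'i}/M_i$.
Through one loop the matching factor is flavor blind~\cite{zz},
\be
Z=1+\frac{2\lambda+g_Z^2/4}{16\pi^2},
\ee
where $\lambda$ is the Higgs quartic coupling. Putting the three steps
together,
\begin{align}
\ln f_{\ell\ell'}(M_i)={}&\ln Z_{\ell\ell'}
-\int_{M_i}^\Lambda\!d\ln\mu\,
\frac{d\ln(y_{\ell i}y_{\ell'i})}{d\ln\mu}\nonumber\\
&-\int_{M_Z}^{M_i}\!d\ln\mu\,\frac{d\ln C_{\ell\ell'}}{d\ln\mu}+\dots
\end{align}
The dots are weak scale corrections, which do not depend on $M_i$ up to powers
of $v^2/M_i^2$.

We now differentiate with respect to $\ln M_i$. The unknown two loop part of
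$Z$ depends on $M_i$ only through the running couplings, so its derivative is
of three loop order. The one loop terms in $x_\ell$ cancel between
Eqs.~(\ref{rgy}) and (\ref{rgc}), and so do the terms in $T$. The gauge terms
do not cancel:
\begin{align}
\frac{d\ln f_{\ell\ell'}}{d\ln M_i}={}&(\text{flavor blind})
-\frac32\,\frac{g_Z^2}{16\pi^2}\,(x_\ell+x_{\ell'})\nonumber\\
&-2(x_\ell^2+x_\ell x_{\ell'}+x_{\ell'}^2).
\label{key}
\end{align}
This is the complete flavor dependence at two loops. The second line is
smaller than the gauge term by a factor of order
$h_\tau^2/g_Z^2\simeq2\times10^{-4}$, and we drop it.

Equation~(\ref{key}) then integrates to the factorized form
$f_{\ell\ell'}=FD_\ell D_{\ell'}$. Set $r_i=D_\tau(M_i)/D_\mu(M_i)$ and absorb
the other factors into the free parameters. We obtain
\begin{gather}
M=w_1w_1^T+w_2w_2^T+w_3w_3^T,\label{www}\\
w_{1,2}=(A_{1,2},\,B_{1,2},\,r_{1,2}B_{1,2})^T,\nonumber\\
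w_3=(0,\,B_3,\,-r_3B_3)^T.\nonumber
\end{gather}
The complex numbers $A_i\simeq a_iv/\sqrt{M_i}$ and
$B_i\simeq b_iv/\sqrt{M_i}$ are arbitrary. The common shift $\epsilon=r_2-1$
is at most a few times $10^{-5}$, and plays the role of $\Delta I$ in
Ref.~\cite{gp}. The new quantity is
\be
\eta\equiv\ln\frac{r_1}{r_2}
=\frac{3}{2(16\pi^2)^2}\int_{M_1}^{M_2}\!d\ln\mu\;g_Z^2\,(h_\tau^2-h_\mu^2).
\label{eta}
\ee
With $g_Z^2\simeq0.52$ and $h_\tau^2\simeq1.05\times10^{-4}$, this is
$\eta\simeq3.3\times10^{-9}\ln(M_2/M_1)$. The symmetry conditions are violated
by
\begin{align}
M_{e\tau}-M_{e\mu}&\simeq\epsilon M_{e\mu}+\eta A_1B_1,\nonumber\\
M_{\tau\tau}-M_{\mu\mu}&\simeq2\epsilon M_{\mu\mu}+2\eta B_1^2.
\label{break}
\end{align}
The first term in each line is the known one. The second is not bounded by the
light masses, since $w_1w_1^T$ may cancel against $w_2w_2^T$.

Equation~(\ref{www}) can be inverted exactly. Write
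$(\rho_1,\rho_2,\rho_3)=(r_1,r_2,-r_3)$, which are three distinct numbers. The
entries $M_{\mu\mu}$, $M_{\mu\tau}$ and $M_{\tau\tau}$ equal
$\sum_i\rho_i^nB_i^2$ with $n=0,1,2$. This is a Vandermonde system, with
solution
\be
B_i^2=\frac{M_{\tau\tau}-(\rho_j+\rho_k)M_{\mu\tau}+\rho_j\rho_kM_{\mu\mu}}
{(\rho_i-\rho_j)(\rho_i-\rho_k)},
\label{invB}
\ee
where $(i,j,k)$ is any permutation of $(1,2,3)$. Define
\begin{align*}
E(\rho)&=M_{e\tau}-\rho M_{e\mu},\\
Q(\rho)&=M_{\tau\tau}-(\rho+\rho_3)M_{\mu\tau}+\rho\rho_3M_{\mu\mu}.
\end{align*}
The equations for $M_{e\mu}$ and $M_{e\tau}$ give
\be
A_1B_1=\frac{E(\rho_2)}{\rho_1-\rho_2},\qquad
A_2B_2=\frac{E(\rho_1)}{\rho_2-\rho_1}.
\label{invA}
\ee
Five entries of $M$ can thus be chosen at will, provided
$Q(\rho_1)Q(\rho_2)\neq0$. The sixth is $M_{ee}=A_1^2+A_2^2$. Multiplying it
by $B_1^2B_2^2$ and inserting Eqs.~(\ref{invB}) and (\ref{invA}), we find
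\begin{multline}
M_{ee}Q(\rho_1)Q(\rho_2)=\frac{1}{\rho_1-\rho_2}
\Big[(\rho_1-\rho_3)E(\rho_2)^2Q(\rho_1)\\
-(\rho_2-\rho_3)E(\rho_1)^2Q(\rho_2)\Big].
\label{exact}
\end{multline}

The bracket vanishes at $\rho_1=\rho_2$, so the right hand side is a
polynomial in the $\rho_i$. We may therefore set $\rho_1=\rho_2=-\rho_3=1$,
with an error of order $\epsilon$. The right hand side becomes
\[
E^2Q-2E^2(M_{\mu\mu}+M_{\mu\tau})+4EQM_{e\mu},
\]
where $E=-\sqrt2M_{e-}$ and $Q=-2M_{+-}$. In the $(e,+,-)$ basis,
Eq.~(\ref{exact}) is then the sum rule
\be
M_{ee}M_{+-}^2-2M_{e+}M_{e-}M_{+-}+M_{++}M_{e-}^2=0.
\label{rule}
\ee
Expanding $\det M$ along its last row shows that the left hand side equals
$M_{--}(M_{ee}M_{++}-M_{e+}^2)-\det M$. For three massive neutrinos the sum
rule therefore reads
\be
M_{--}\,(M^{-1})_{--}=1.
\label{rule2}
\ee
Every mass matrix of the model obeys Eq.~(\ref{rule}). Conversely, the model
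produces every matrix that obeys it and has $M_{+-}\neq0$. The small number
$\eta$ has dropped out of this statement. It only sets the size of the
couplings.

An explicit form of these matrices is useful. Let
\begin{gather*}
s=B_1^2+B_2^2,\qquad t=A_1B_1+A_2B_2,\\
q=\eta B_1^2,\qquad \kappa=A_1/B_1,\qquad d=B_3^2 .
\end{gather*}
One has the identity
$M_{ee}=2\kappa t-\kappa^2s+(t-\kappa s)^2/B_2^2$, whose last term is of order
$\eta$ at fixed $q$. Up to terms of order $\epsilon$ and $\eta$, in the flavor
basis,
\be
M=\begin{pmatrix}
2\kappa t-\kappa^2s&t&t+\kappa q\\
t&s+d&s+q-d\\
t+\kappa q&s+q-d&s+2q+d
\end{pmatrix}.
\label{form}
\ee

Because the terms that cancel are large, we must check that the omitted
corrections do not spoil this form. Equations~(\ref{invB}) and (\ref{invA})
give $A_1/B_1-A_2/B_2=O(\eta)$. The columns $y_1$ and $y_2$ thus point along
one flavor vector $u\propto(\kappa,1,1)^T$. By flavor covariance, any
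correction enhanced by the cancellation is built from $u$ and
$P={\rm diag}(h_\ell^2)$. There are three types.

\begin{itemize}
\item[(a)] Terms proportional to $uu^T$ shift $s$ and $t$ in
Eq.~(\ref{form}), and are absorbed in the free parameters. The cancellation
has to be readjusted at each order for this reason.

\item[(b)] Terms proportional to $u(Pu)^T+(Pu)u^T$ have the structure of the
$q$ terms, and only change the value of $\eta$. Running above $M_2$ does not
contribute, because the $\overline{\rm MS}$ equation for $y$ does not involve
the $M_i$ and keeps the columns parallel. Between $M_1$ and $M_2$ the one loop
equations~\cite{zhang} preserve $C\propto y_1y_1^T$. Power corrections cannot
contribute at one loop, by the argument that opened this section. By power
counting, the relative change in $\eta$ is therefore of order $|y_2|^2/g_Z^2$,
$v^2/M_1^2$, or a further loop factor.

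\item[(c)] Terms with two powers of $P$ are suppressed by $h_\tau^2/g_Z^2$
relative to $q$, like the second line of Eq.~(\ref{key}).
\end{itemize}

The couplings $y_i$ also rotate the charged lepton basis, by angles of order
$|y_i|^2\ln(\Lambda/M_i)/16\pi^2$. This acts on the total $M$ and is not
enhanced. For small Yukawa couplings, then, five entries of $M$ remain free,
and the single complex equation~(\ref{rule}) receives a small correction.

\section{Neutrino masses and mixings}

We now ask which oscillation parameters are compatible with the sum rule. Of
the phases in $\Phi$, only the relative phase $\chi$ of the tau and muon rows
matters, and it is free. Define
\be
p_i(\chi)=\tfrac12\,|V_{\mu i}-e^{i\chi}V_{\tau i}|^2 .
\ee
Unitarity gives $\sum_ip_i=1$ and $p_i\le1-|V_{ei}|^2<1$. We label the light
states $a,b,c$ so that $m_a>m_b>m_c$, and take $m_c>0$ for the moment.

One has $M_{--}=\sum_ip_iz_i$ and $(M^{-1})_{--}=\sum_ip_i/z_i$, where
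$z_i=m_ie^{i\varphi_i}$ and $\varphi_i=2\arg(U_{\mu i}-U_{\tau i})$. The
Majorana phases set the differences of the $\varphi_i$ to any values we like.
Equation~(\ref{rule2}) becomes
\be
G\equiv\sum_{i<j}p_ip_j\frac{(z_i-z_j)^2}{z_iz_j}=0.
\label{G}
\ee
Let $\sigma^\pm_{ij}=(m_i\pm m_j)^2/(m_im_j)$. When $z_k$ is negative and the
other two are positive, $G$ takes the value
\be
G_k=p_ip_j\sigma^-_{ij}-p_k\big(p_i\sigma^+_{ik}+p_j\sigma^+_{jk}\big).
\ee
Majorana phases that solve Eq.~(\ref{G}) exist if and only if $G_k\le0$ for
all three $k$.

To see that this is necessary, note that the modulus of each fraction in
Eq.~(\ref{G}) lies between $\sigma^-$ and $\sigma^+$. If $G_k>0$, the $ij$
term always exceeds the other two together.

For the converse, $G_k=0$ is itself a solution, so suppose that all $G_k<0$.
Fix $\varphi_a=0$ and let $\varphi_c$ go once around the circle. For
$\varphi_b=0$ or $\pi$, $G$ has the form
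$c_0+c_1\cos\varphi_c+ic_2\sin\varphi_c$ with real coefficients. At
$\varphi_b=0$,
\[
c_2=p_c\sum_{j=a,b}p_j\Big(\frac{m_c}{m_j}-\frac{m_j}{m_c}\Big)\neq0 ,
\]
so the curve is an ellipse. It crosses the real axis at
$\sum_{i<j}p_ip_j\sigma^-_{ij}>0$ and at $G_c<0$, and winds once around the
origin. At $\varphi_b=\pi$ the real part stays between $G_a$ and $G_b$, both
negative, and the winding number is zero. Hence $G$ vanishes for some
$\varphi_b$ in between. Since the winding numbers differ, a sufficiently small
correction to the sum rule moves the solution but cannot remove it.

It remains to choose $\chi$. Using $\sigma^+-\sigma^-=4$, we have
\be
G_j+G_k=-4p_i(p_j+p_k)-2p_jp_k\sigma^+_{jk}<0 ,
\ee
where the inequality is strict because no $p_i$ equals one. The three closed
sets $\{\chi:G_k\ge0\}$ are therefore disjoint. They can cover the circle only
if one of them is the whole circle. So if each $G_k$ is negative for some
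$\chi$, all three are negative on a common open interval.

The following conditions are sufficient:
\begin{align}
p_am_a>p_bm_b\ &\Rightarrow\ G_a<0,\nonumber\\
p_bm_b>p_am_a\ &\Rightarrow\ G_b<0,\label{crit}\\
p_c>p_b\ \text{ or }\ 4p_c>p_a\sigma^-_{ab}\ &\Rightarrow\ G_c<0.\nonumber
\end{align}
The first two follow from $\sigma^-_{cj}\le m_j/m_c\le\sigma^+_{cj}$. The
third follows from $\sigma^+_{ac}>\sigma^-_{ab}$ and $\sigma^+_{bc}\ge4$. The
average of $p_i$ over $\chi$ is $(1-|V_{ei}|^2)/2$, which increases with $i$.
The first condition thus holds for some $\chi$ in either hierarchy. We treat
the others case by case.

(i) {\it Normal hierarchy}, $(a,b,c)=(3,2,1)$. Take $\chi=0$. Then
\begin{align*}
2p_1&=|s_{12}(c_{23}+s_{23})+c_{12}z(s_{23}-c_{23})|^2,\\
2p_2&=|c_{12}(c_{23}+s_{23})-s_{12}z(s_{23}-c_{23})|^2,\\
2p_3&=c_{13}^2(s_{23}-c_{23})^2 .
\end{align*}
In the ranges~(\ref{box}), $c_{23}+s_{23}>1.40$ and $|s_{23}-c_{23}|<0.143$.
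This gives $p_1>0.24$, $p_2>0.6$ and $p_3<0.011$ for every $\delta$. Also
$\sigma^-_{23}<m_3/m_2\le\sqrt{38}<6.2$. Therefore $p_2m_2>p_3m_3$ and
$4p_1>p_3\sigma^-_{23}$. Solutions exist throughout the ranges~(\ref{box}),
for every $\delta$ and every $m_1>0$.

(ii) {\it Inverted hierarchy}, $(a,b,c)=(2,1,3)$. The averages give
$p_3>p_1$ for some $\chi$, so we need only $p_1m_1>p_2m_2$ for some $\chi$.
Consider the $2\times2$ Hermitian matrix
\[
X_{\alpha\beta}=m_1V_{\alpha1}V_{\beta1}^*-m_2V_{\alpha2}V_{\beta2}^*,
\qquad\alpha,\beta=\mu,\tau .
\]
The maximum of $p_1m_1-p_2m_2$ over $\chi$ is
$\frac12{\rm tr}X+|X_{\mu\tau}|$. Unitarity gives $\det X=-m_1m_2s_{13}^2$.
The maximum is thus positive whenever
\be
|X_{\mu\mu}-X_{\tau\tau}|<2s_{13}\sqrt{m_1m_2}.
\label{io}
\ee
With $\bar m=(m_1+m_2)/2$ and $\xi=(m_2-m_1)/(m_2+m_1)<0.009$, direct
substitution gives
\begin{multline*}
\frac{X_{\mu\mu}-X_{\tau\tau}}{\bar m}
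=2s_{13}\sin2\theta_{12}\sin2\theta_{23}\cos\delta\\
-\big[(1+s_{13}^2)\cos2\theta_{12}+\xi c_{13}^2\big]\cos2\theta_{23}.
\end{multline*}
In the ranges~(\ref{box}) the modulus of this expression is below
$2s_{13}(0.96|\cos\delta|+0.35)$, while $\sqrt{m_1m_2}>0.999\,\bar m$.
Equation~(\ref{io}) therefore holds for $|\cos\delta|\le2/3$ and every
$m_3>0$. This covers $229^\circ\le\delta\le311^\circ$, which contains the
$1\sigma$ intervals of Ref.~\cite{nufit}. For other values of $\delta$ one may
test Eq.~(\ref{io}) directly.

In both cases we must also ensure $M_{+-}\neq0$. If $M_{+-}=0$,
Eq.~(\ref{rule}) requires $M_{e-}=0$ or $M_{++}=0$. The first option makes
$\nu_-$ a mass eigenstate, which is impossible because all $p_i<1$. The second
gives $m_i|U_{\mu i}+U_{\tau i}|=\sqrt2\,|M_{e+}V_{ei}|$. Since
$\sum_i|U_{\mu i}+U_{\tau i}|^2=2$, this fixes $|U_{\mu3}+U_{\tau3}|$, and
hence $\cos\chi$, in terms of the masses and the $|V_{ei}|$. At most two
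points of the allowed interval of $\chi$ are lost.

(iii) {\it Two right handed neutrinos}, $m_c=0$. Under the conditions of (i)
or (ii), $p_am_a-p_bm_b$ takes both signs, so it vanishes at some $\chi$.
There we choose the Majorana phase so that $M_{--}=p_az_a+p_bz_b=0$. As
$\det M=0$ too, the sum rule holds. Equation~(\ref{invB}) gives $B_3=0$, so
$N_3$ decouples. The determinant of the $\mu\tau$ block of $M$ is now
$-M_{+-}^2$, and by unitarity its modulus is $m_am_b|V_{ec}|^2$. Thus
\be
|q|=|M_{+-}|=|V_{ec}|\sqrt{m_am_b}\neq0 .
\label{qtwo}
\ee
This is $17$~meV in the normal hierarchy and $7.4$~meV in the inverted one,
whatever $\theta_{23}$ and $\delta$ are. The oscillation parameters fix the
Majorana phase up to the discrete choice of $\chi$.

As an example of case (iii), take $d=0$, $\kappa=-0.1042$ and, in meV,
\begin{gather*}
s=21.47+17.12\,i,\qquad t=6.104-0.892\,i,\\
q=-17.12\,i .
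\end{gather*}
In the $(e,+,-)$ basis, after a factor $i$ is removed from the last row and
column, Eq.~(\ref{form}) is the real matrix
\be
\begin{pmatrix}
-1.50&8.63&-1.26\\ 8.63&42.94&17.12\\ -1.26&17.12&0
\end{pmatrix}{\rm meV}.
\ee
Its eigenvalues are $0$, $-8.66$ and $50.1$~meV. The last two have
eigenvectors $(0.550,-0.344,0.761)$ and $(0.149,0.937,0.316)$. Restoring the
factor $i$ gives $|U_{\mu i}|=|U_{\tau i}|$, so that
\begin{gather*}
s_{13}^2=0.022,\quad s_{12}^2=0.31,\quad\theta_{23}=45^\circ,\quad
|\delta|=90^\circ,\\
\Delta m^2_{21}=7.5\times10^{-5}~{\rm eV}^2,\quad
\Delta m^2_{31}=2.5\times10^{-3}~{\rm eV}^2 .
\end{gather*}
Complex conjugation of the parameters reverses the sign of $\delta$.

For $M_1=3$~TeV and $M_2=300$~TeV, Eq.~(\ref{eta}) gives
$\eta\simeq1.5\times10^{-8}$. Then $|B_{1,2}|^2\simeq1.1$~MeV,
$|y_1|^2\simeq2\times10^{-4}$ and $|y_2|^2\simeq0.02$. The expansion in the
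Yukawa couplings is well under control. The two contributions to
$M_{\mu\mu}$ cancel to two parts in $10^8$.

Finally, we show that some such cancellation is unavoidable. Let
$\beta^2=|M_{e-}|^2+|M_{+-}|^2$. Up to a shift of order $\epsilon m_a$ in
$\beta$, Eq.~(\ref{break}) gives
\be
\beta^2=\tfrac12\eta^2|B_1|^2|w_1|^2\le\tfrac14\eta^2|w_1|^4 .
\label{upper}
\ee
On the other hand, since $|M_{--}|\le\sum_ip_im_i$,
\be
\beta^2=(MM^\dagger)_{--}-|M_{--}|^2\ge\sum_{i<j}p_ip_j(m_i-m_j)^2 .
\ee
Let $p_k$ be the largest of the $p_i$, so that $1/3\le p_k\le1-|V_{ek}|^2$.
The last sum is at least $p_k(1-p_k)$ times the squared gap between $m_k$ and
the nearest other mass. For $k=1,2$ we have $p_k(1-p_k)>0.19$, and the gap is
$m_2-m_1$. For $k=3$ we have $p_k(1-p_k)>0.019$, and the gap exceeds
$4(m_2-m_1)$. In all cases
\be
\beta>0.43\,(m_2-m_1).
\ee
If $m_a\le0.1$~eV, then $\beta>1.4\times10^{-4}$~eV, well above
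$\epsilon m_a$. For heavy masses below the Planck scale,
$\eta\lesssim1.3\times10^{-7}$. Equation~(\ref{upper}) then requires
$|w_1|^2\gtrsim2$~keV, more than $10^4$ times the largest light mass. Without
a cancellation, the one loop conclusion of Ref.~\cite{gp} stands.

\section{Lepton flavor violation processes}

The data also fix the mixing of the heavy neutrinos with the light ones,
$\Theta_{\ell i}=y_{\ell i}v/M_i$. For $i=1,2$, up to a flavor blind radiative
factor, Eqs.~(\ref{invB}) and (\ref{invA}) give
\be
|\Theta_{\mu i}|^2=|\Theta_{\tau i}|^2=\frac{|M_{+-}|}{\eta M_i},\qquad
\frac{\Theta_{ei}}{\Theta_{\mu i}}=\kappa=\frac{\sqrt2M_{e-}}{M_{+-}}.
\ee
These squared mixings exceed the usual see-saw estimate $m_a/M_i$ by a factor
of order $|M_{+-}|/(\eta m_a)$. With two right handed neutrinos,
$|M_{+-}|$ is given by Eq.~(\ref{qtwo}).

Heavy neutrino exchange now dominates the radiative decays. For $M_i\gg M_W$
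one has~\cite{lfv}
\be
B(\mu\to e\gamma)\simeq\frac{3\alpha}{8\pi}
\Big|\sum_i\Theta_{ei}\Theta_{\mu i}^*\Big|^2 .
\ee
The example above has $|\Theta_{\mu1}|^2\simeq4\times10^{-7}$ and
$B(\mu\to e\gamma)\sim10^{-18}$. This is far larger than the light neutrino
contribution considered in Ref.~\cite{gp}, and still well below experimental
limits. Because the heavy neutrinos couple symmetrically to muons and taus,
\begin{align}
B(\tau\to e\gamma)&\simeq B(\tau\to e\nu\bar\nu)\,B(\mu\to e\gamma),\nonumber\\
B(\tau\to e\gamma)&\simeq|\kappa|^2\,B(\tau\to\mu\gamma).
\end{align}

\section{Concluding remarks}

The measured reactor angle does not exclude the minimal see-saw model with
$\mu\lra\tau$ symmetry broken only by the charged lepton masses. The two loop
term of Eq.~(\ref{eta}) distinguishes the right handed neutrinos by their
masses. When their contributions nearly cancel, it can supply all the required
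breaking. The one loop predictions for $\theta_{13}$ and $\theta_{23}$ are
then replaced by the sum rule~(\ref{rule}). It can be satisfied throughout the
present $3\sigma$ ranges in the normal hierarchy, and at least for
$|\cos\delta|\le2/3$ in the inverted one.

Our calculation is of second order in the neutrino Yukawa couplings and of two
loop order in the standard model couplings. Higher orders were classified by
flavor covariance and estimated by power counting, but not computed. Neither
the sum rule nor the lower bound on the cancellation is claimed for Yukawa
couplings of order one, or for singlets near or below the weak scale. No
symmetry protects the cancellation, so the model accommodates the value of
$\theta_{13}$ without explaining it. What the data establish, for small Yukawa
couplings, is that the model must be finely tuned, with Majorana phases and
heavy neutrino mixings constrained as described above.

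\end{document}
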